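# Localization for the front of branching random walk in a space-inhomogeneous random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles perform simple random walks on $\mathbb Z^d$, $d\ge2$, and split at i.i.d. site-dependent rates. Under the usual velocity assumption we prove a sharp localization transition for the extremal particles. If the front is strictly slower than the annealed first moment predicts, then at most times the whole front sits on a bounded number of sites determined by the environment. The ancestral line of the leading particle is then confined to boundedly many such sites per level. If the two speeds agree, the ancestral line is delocalized. In $d=2,3$ every non-constant environment falls in the first case, and in each $d\ge4$ both cases occur.

## 1 Introduction

### 1.1 Model and main results

Kriechbaum [21] proved that the time at which one-dimensional branching random walk in random environment first reaches $n$ is determined by the environment up to a tight error, and asked what happens on $\mathbb Z^d$. The obstacle he points out is that one no longer knows *where* a path meets a hyperplane. For constant rates this location is spread over a distance $\sqrt n$. We show that in dimensions two and three arbitrarily weak disorder reduces it to a bounded list of sites, and we find the exact criterion for this in all dimensions.

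Let $d\ge2$ and let $(\xi(x))_{x\in\mathbb Z^d}$ be i.i.d. under $\mathbb P$, with
$$0<\mathrm{ei}:=\operatorname{ess\,inf}\xi(0)<\operatorname{ess\,sup}\xi(0)=:\mathrm{es}<\infty .$$
Given $\xi$, particles move as independent continuous-time simple random walks with jump rate 1, and a particle at $x$ splits in two at rate $\xi(x)$. The quenched law with one initial particle at $x$ is $P^\xi_x$. We put $P^\xi=P^\xi_0$, and $P=\mathbb P\otimes P^\xi$ is the annealed law.

We call $\mathbb L_n=\{x:x_1=n\}$ *level $n$*. An *arrival* at level $n$ is a particle, taken at the moment at which its ancestral path first enters $\mathbb L_n$. Let $\mathbf H_n$ be the time of the first arrival and $\Gamma^n$ its ancestral path. Let $Y_{n,j}$ be the site at which $\Gamma^n$ first enters $\mathbb L_j$. We set $m_n=E^\xi[\mathbf H_n]$. In every dimension $\mathbf H_n-m_n$ has exponential tails, see Lemma 2.4.

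Let $X$ be the simple random walk, with law $\mathsf P_x$, and let $H_n$ be its hitting time of $\mathbb L_n$. For $\lambda>\mathrm{es}$ put
$$Z_n(\lambda)=\mathsf E_0\Big[e^{\int_0^{H_n}(\xi(X_s)-\lambda)\,ds}\Big],\quad \alpha(\lambda)=-\lim_n\frac{\log Z_n(\lambda)}n,\quad \bar\alpha(\lambda)=-\lim_n\frac{\log\mathbb E Z_n(\lambda)}n .$$
These limits exist and are deterministic, see Theorem 2.2. The *speed* $v_0$ and the *annealed speed* $\bar v_0$ are defined by
$$\frac1{v_0}=\mu:=\sup_{\lambda>\mathrm{es}}\frac{\alpha(\lambda)}\lambda,\qquad \frac1{\bar v_0}=\sup_{\lambda>\mathrm{es}}\frac{\bar\alpha(\lambda)}\lambda .$$
We have $\mathbf H_n/n\to1/v_0$ by Lemma 4.3, and $v_0\le\bar v_0$ by Jensen's inequality. Our standing assumption is that
$$\text{the supremum defining }\mu\text{ is attained at some }\vartheta>\mathrm{es}.\tag{1.1}$$
This is the $d$-dimensional form of the velocity assumption $v_0>v_c$ of [9, 21].

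The first result concerns the ancestral line.

**Theorem 1.1.**

(a) If $v_0=\bar v_0$, then
$$\lim_{n\to\infty}\frac1n\sum_{j=1}^n\mathbb E\Big[\max_xP^\xi[Y_{n,j}=x]\Big]=0 .$$

(b) If $v_0<\bar v_0$, then for every $\varepsilon>0$ there are $B\in\mathbb N$ and sets $F_{n,j}\subset\mathbb L_j$ of at most $B$ sites, depending only on $\xi$, such that
$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\frac1n\sum_{j=1}^nP[Y_{n,j}\notin F_{n,j}]\le\varepsilon .$$

The second result concerns all extremal particles at once. Let $S_n(K)$ be the set of sites of all arrivals at level $n$ up to time $m_n+K$.

**Theorem 1.2.** Assume $v_0<\bar v_0$. There are $\chi>0$ and sets $F_n^B\subset\mathbb L_n$ of at most $B$ sites, depending only on $\xi$, such that for every $K$
$$\lim_{B\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\mathbb P\Big[P^\xi[S_n(K)\not\subset F^B_n]>B^{-\chi}\Big]=0 .$$

Let $M_t$ be the largest first coordinate of a particle at time $t$. Let $\mathrm{Front}_t(K)$ be the set of sites $x$ with $x_1\ge M_t-K$ that are occupied at time $t$.

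**Corollary 1.3.** Assume $v_0<\bar v_0$. For all $K\in\mathbb N$ and $\varepsilon>0$ there are $B\in\mathbb N$ and sets $F_t\subset\mathbb Z^d$ of at most $B$ sites, depending only on $\xi$, such that
$$\limsup_{T\to\infty}\frac1T\int_0^TP[\mathrm{Front}_t(K)\not\subset F_t]\,dt\le\varepsilon .$$

Known results on Lyapunov exponents tell us which case occurs.

**Proposition 1.4.** Given $\mathrm{ei}$, assumption (1.1) holds whenever $\mathrm{es}-\mathrm{ei}$ is small enough. If $d\in\{2,3\}$, every law satisfying (1.1) has $v_0<\bar v_0$. For each $d\ge4$, both $v_0=\bar v_0$ and $v_0<\bar v_0$ occur among the laws satisfying (1.1).

**Remark 1.5.** Run two independent copies of the process in the same environment, and let $R_n$ be the fraction of $j\le n$ with $Y_{n,j}=Y'_{n,j}$. By Theorem 1.1 and Cauchy–Schwarz, $ER_n\to0$ if $v_0=\bar v_0$, while $\liminf_NN^{-1}\sum_{n\le N}ER_n>0$ if $v_0<\bar v_0$.

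We leave three questions open.

1. Can the averages over $n$ and $t$ be removed?
2. Can the sets $F_t$ be chosen with bounded diameter?
3. Does the conclusion of Theorem 1.2 fail whenever $v_0=\bar v_0$? Theorem 1.1(a) covers typical levels, but not the last one.

### 1.2 Literature

For $d=1$, Černý and Drewitz [9] proved an invariance principle for $M_t$. Tightness along subsequences was shown in [20], and annealed tightness around an explicit centering in [21]. Quenched tightness is due to Černý, Drewitz and Oswald [10] in the continuum and to Černý and Dalessi [8] on $\mathbb Z$. For $d\ge2$, Comets and Popov [12] proved a shape theorem in discrete time. We are not aware of earlier results on the location of the extremal particles in bounded i.i.d. environments with $d\ge2$.

Localization of the *bulk* of a branching population is known for space-time environments [18] and for Pareto rates [22].

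The closest results concern polymers. For directed polymers, Carmona and Hu [7] and Comets, Shiga and Yoshida [13] related a gap between the quenched and annealed free energies to atoms of the endpoint. Bates and Chatterjee [3] proved that the endpoint is then asymptotically purely atomic, a notion due to Vargas [23]. Like Theorem 1.2, this is a statement in Cesàro mean. Path localization is studied in [2, 4, 11, 26]. For the undirected polymer with partition function $Z_n(\lambda)$, Zygouras [25] proved that there is a gap in $d=2,3$, and that a gap produces endpoint atoms along a subsequence. Equality of the exponents for $d\ge4$ at small disorder is shown in [17, 19].

These localization results do not transfer to our setting, because the law of $\Gamma^n$ is not a polymer measure. It depends on $\xi$ through a solution of the F-KPP equation, see Lemma 2.1.

We borrow several ideas. The principle that a spread-out population profits from annealed growth underlies [3, 7, 13, 25]. Comparing two system sizes in Cesàro mean is in the spirit of Dekking and Host [15], of [20], and of the cavity method [1]. We also use size-biased environments as in [6], fractional moments as in [14], and a rescaling of time as in [5].

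### 1.3 Structure of the paper

Section 2 contains preliminaries and Section 3 explains the argument. Section 4 proves the main results from two estimates, one on crossing a slab and one on backtracking. These are proved in Section 5.

### 1.4 Notation

Constants $c,C>0$ may change from line to line. Unless we say otherwise, they depend only on $d$ and the law of $\xi(0)$. A *step* of a path is a holding period together with the following jump. The *size* of a path is its duration plus its number of jumps.

In any environment, a particle follows a prescribed sequence of $r$ nearest-neighbour jumps within time $r$ with probability at least $c_1^r$, where $c_1=(1-e^{-1})/(2d)$. We refer to this as *forcing*.

For a bounded array $(a_{n,j})_{1\le j\le n}$ we write
$$\langle a_{n,j}\rangle=\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\Big(\frac12a_{n,n}+\frac1{2n}\sum_{j=1}^na_{n,j}\Big).$$
This lets us treat the last level and a typical level together.

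## 2 Many-to-one and hitting times

The many-to-one formula states that for $f\ge0$
$$E^\xi\Big[\sum_{\text{arrivals at level }n}f(\text{ancestral path})\Big]=\mathsf E_0\Big[e^{\int_0^{H_n}\xi(X_s)\,ds}f\big((X_s)_{s\le H_n}\big)\Big].\tag{2.1}$$

Fix $n$ and put $u(t,x)=P^\xi_x[\mathbf H_n\le t]$. This function is nondecreasing in $t$ and in $\xi$. With $\mathcal L$ the generator of $X$, it solves
$$\partial_tu=\mathcal Lu+\xi u(1-u),\quad u(0,\cdot)=0\quad\text{on }\{x_1<n\},\qquad u=1\text{ on }\mathbb L_n.\tag{2.2}$$
This is an ordinary differential equation in $\ell^\infty$ with polynomial right-hand side, so $u$ is smooth in $t$ and in each $\xi(x)$.

**Lemma 2.1.** Let $x_1<n$. Under $P_x^\xi$, the law of $\Gamma^n$ has the following density with respect to the law of $(X_s)_{s\le H_n}$ under $\mathsf P_x$. For a path $\gamma$ of duration $T$,
$$f^\xi(\gamma)=\exp\Big(\int_0^T\xi(\gamma_s)\,ds-A^\xi(\gamma)\Big),\qquad A^\xi(\gamma)=2\int_0^T\xi(\gamma_s)\,u(T-s,\gamma_s)\,ds .$$

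*Proof.* A line of descent along $\gamma$ with splitting times $s_1<\dots<s_i$ has density $e^{-\int\xi(\gamma_s)ds}\prod_l\xi(\gamma_{s_l})$, and there are $2^i$ such lines. It gives the first arrival exactly when each of its $i$ independent side branches arrives after $T$. This has probability $\prod_l(1-u(T-s_l,\gamma_{s_l}))$. Integrating over the splitting times and summing over $i$ gives the exponential of $\int2\xi(1-u)-\int\xi$. ∎

Integrating out the holding times turns $Z_n(\lambda)$ into the partition function of the discrete-time walk $(\hat X_i)$ in the potential $V=\log(1+\lambda-\xi)$. We use the following results about such walks.

**Theorem 2.2.** Let $V$ be i.i.d., bounded and non-constant, with $\operatorname{ess\,inf}V>0$. For $U_n=\mathbb L_n$ or $U_n=\{ne_1\}$, with hitting time $\hat H$, set $z_n=\mathsf E_0[\exp(-\sum_{i<\hat H}V(\hat X_i));\hat H<\infty]$.

(i) ([24]; [16, Theorem A, Corollary C]) The sequence $-n^{-1}\log z_n$ converges a.s. and in $L^1$ to a constant, and $-n^{-1}\log\mathbb Ez_n$ converges. Neither limit depends on the choice of $U_n$.

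(ii) ([25, Theorem 1A]) If $d\in\{2,3\}$, the first limit is strictly larger than the second.

(iii) ([17]; [19, Theorem A]) Let $d\ge4$ and $V=h+b\omega$, where $h>0$ and $\omega$ is bounded with $\operatorname{ess\,inf}\omega=0$. Then the two limits agree for all small $b>0$.

In (i) the cited results identify the limits as $\min_{x_1=1}\|x\|$ and $\|e_1\|$, for the relevant Lyapunov norm. These agree because the norm is invariant under coordinate reflections.

**Lemma 2.3.** The function $\alpha$ is strictly concave. Moreover, $v_0<\bar v_0$ if and only if $\bar\alpha(\vartheta)<\alpha(\vartheta)=\vartheta\mu$.

*Proof.* A discrete path to $\mathbb L_n$ has weight $\prod_i(2d(1+\lambda-\xi(\hat X_i)))^{-1}$, with at least $n$ factors. Multiplied by $(1+\lambda)^n$, this is log-convex in $\lambda$. Hence so is $(1+\lambda)^nZ_n(\lambda)$, and $\alpha(\lambda)-\log(1+\lambda)$ is concave.

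If $\bar\alpha(\vartheta)=\alpha(\vartheta)$, then $1/\bar v_0\ge\mu$ and the speeds agree. Otherwise $\bar\alpha(\lambda)/\lambda$ is bounded away from $\mu$ near $\vartheta$, since $\bar\alpha$ is concave and hence continuous. Away from $\vartheta$, the larger function $\alpha(\lambda)/\lambda$ is bounded away from $\mu$, because $\lambda\mu-\alpha(\lambda)$ is convex, nonnegative and vanishes only at $\vartheta$. ∎

The next lemma is a form of the Dekking–Host argument [15]; compare [21, Section 4.3].

**Lemma 2.4.** The following hold for all $n$ and all environments with values in $[\mathrm{ei},\mathrm{es}]$.

(i) If $P^\xi[\mathbf H_n\le t]\ge p$, then $m_n\le t+C(1+\log(1/p))$.

(ii) $P^\xi[|\mathbf H_n-m_n|>s]\le Ce^{-cs}$ for all $s\ge0$.

(iii) $0\le m_{n+1}-m_n\le C$ and $m_n\ge-\vartheta^{-1}\log Z_n(\vartheta)-C\ge cn-C$.

*Proof.* The process contains a homogeneous branching random walk with rate $\mathrm{ei}$. Its population at time $s$ is geometric with mean $e^{\mathrm{ei}\,s}$, and its motion is independent of its genealogy. Fix $\varepsilon\in(0,1)$ with $c_1^\varepsilon\ge e^{-\mathrm{ei}/4}$. By Markov's inequality for the fraction of distant particles, with probability $1-Ce^{-cs}$ at least $\frac12e^{\mathrm{ei}\,s/2}$ particles are within $\ell^1$-distance $\varepsilon s$ of the origin at time $s$.

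Each of them, independently, is forced back to the origin and then reaches $\mathbb L_n$ within a further time $t$ with probability at least $e^{-\mathrm{ei}\,s/4}p$. Thus
$$P^\xi[\mathbf H_n>t+2s]\le Ce^{-cs}+\exp(-\tfrac12pe^{\mathrm{ei}\,s/4}).$$
Integrating over $s$ gives (i).

Taking $t=m_n-s$ in (i) gives the lower tail in (ii). Hence $E^\xi|\mathbf H_n-m_n|\le C$, and so $P^\xi[\mathbf H_n\le m_n+C]\ge\frac12$. The last display with $t=m_n+C$ gives the upper tail.

The first claim in (iii) follows by restarting from the first arrival at level $n$. The second follows from $\frac12\le e^{\vartheta(m_n+C)}Z_n(\vartheta)$, which holds by (2.1), and from $Z_n(\vartheta)\le(1+\vartheta-\mathrm{es})^{-n}$. ∎

## 3 Strategy of the proof

Localization comes from an exchange rate between time and probability. A particle that travels slightly slower than $v_0$ and loses time $k/\vartheta$ acquires $e^k$ descendants. Any way of gaining time with quenched probability $e^{-k}$ can therefore be made typical, at the price $k/\vartheta$. On average each level costs time $\mu$. So, on average, no strategy of probability $e^{-k}$ can gain more than $k/\vartheta$ (Section 4.2).

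We test this bound by cutting the environment at level $j$ and inserting an independent slab, whose width $L$ is a large multiple of $k$. The new environment is again i.i.d. From a typical site, a crossing of probability $e^{-k}$ gains $k/\vartheta$, so the bound is already saturated (Section 4.3).

Now suppose that the successful paths cross level $j$ at widely spread sites. Their crossing probabilities then average to the annealed one. If $v_0<\bar v_0$, an annealed crossing of probability $e^{-k}$ gains $k/\vartheta'$ with $\vartheta'<\vartheta$. Since there is no room for this extra gain, spreading must be rare (Section 4.4). A path may cross the slab several times, which is why we need an estimate on backtracking.

For the converse, suppose $v_0=\bar v_0$. Then the rates along $\Gamma^n$ must be as large as under the size-biased law. The factor $e^{-A^\xi}$ in Lemma 2.1 decreases in $\xi$, so it can only lower them. At a site that $\Gamma^n$ visits with non-negligible probability it lowers them strictly, because a higher rate there also helps the competitors of the first arrival. Hence there are few such sites (Section 4.6).

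## 4 Proof of the main results assuming crossing and backtracking estimates

### 4.1 The two estimates

Let $\Lambda_L=\{0,\dots,L-1\}\times\{-L,\dots,L\}^{d-1}$. Let $W_L(t)$ count the arrivals at level $L$ up to time $t$ that are located at $Le_1$ and whose paths stayed in $\Lambda_L$ until then. Put $w_L(t)=E^\xi[W_L(t)]$ and $p_L(t)=P^\xi[W_L(t)\ge1]$.

**Proposition 4.1.** Let $0<\lambda_-<\vartheta<\lambda_+$. For all sufficiently small $\delta>0$ and all $\eta>0$, as $L\to\infty$,
$$\mathbb P\Big[P^\xi\big[W_L((\mu+\delta)L)\ge e^{\lambda_-\delta L}\big]\ge e^{-\eta L}\Big]\to1,\tag{4.1}$$
$$\mathbb P\big[p_L((\mu-\delta)L)\ge e^{-\lambda_+\delta L}\big]\to1.\tag{4.2}$$
If $v_0<\bar v_0$, there is $\vartheta'\in(0,\vartheta)$ such that for all sufficiently small $\delta>0$ and all $L\ge L_0(\delta)$,
$$\mathbb E\big[p_L((\mu-\delta)L)\big]\ge e^{-\vartheta'\delta L}.\tag{4.3}$$

Consider a path $\gamma$ from $0$ stopped at $\mathbb L_n$, and $1\le j\le n$. Its *$j$-loop* consists of the steps after the first jump from $\mathbb L_{j-1}$ to $\mathbb L_j$, up to and including the last such jump. Let $\mathrm{lp}_j(\gamma)$ be the size of this loop. Let $\mathrm{cr}_j(\gamma)$ be the number of jumps between the two levels, in either direction. Then $1\le\mathrm{cr}_j\le1+\mathrm{lp}_j$ and $\mathrm{lp}_n=0$.

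**Proposition 4.2.** We have
$$\lim_{J\to\infty}\limsup_{n\to\infty}\frac1n\sum_{j=1}^nE\big[\mathrm{cr}_j(\Gamma^n);\ \mathrm{lp}_j(\Gamma^n)>J\big]=0 .$$

Both propositions are proved in Section 5. The first one yields the law of large numbers.

**Lemma 4.3.** We have $m_n/n\to\mu$ in $L^1(\mathbb P)$ and $\mathbf H_n/n\to\mu$ in $P$-probability.

*Proof.* Lemma 2.4(iii) gives $m_n\le Cn$ and $\liminf m_n/n\ge\alpha(\vartheta)/\vartheta=\mu$. By (4.1) and Lemma 2.4(i), $m_n\le(\mu+\delta+C\eta)n+C$ with probability tending to one. The claim for $\mathbf H_n$ follows from Lemma 2.4(ii). ∎

### 4.2 Lower bound on early quantiles – building up a population

For $k\ge1$ let
$$q_n(k;\xi)=\inf\{t:P^\xi[\mathbf H_n\le t]\ge e^{-k}\}.$$
By Lemma 2.4, $m_n-Ck\le q_n(k;\xi)\le m_n+C$.

Given a parameter $\kappa\in(0,1)$, we set $L=\lceil k/\kappa\rceil$ and $J=\lceil\sqrt k\rceil$. Let $\zeta$ be an independent copy of $\xi$, which we include in $\mathbb P$. For $1\le j\le n$ define
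$$\xi^j(x)=\begin{cases}\xi(x),&x_1<j,\\ \zeta(x),&j\le x_1<j+L,\\ \xi(x-Le_1),&x_1\ge j+L,\end{cases}\qquad \Delta_{n,j}=\frac{q_{n+L}(k;\xi^j)-m_n-\mu L}k .$$
Here and below, $m_n$ is computed in $\xi$. Note that $\xi^j$ has the same law as $\xi$.

**Lemma 4.4.** For every $\kappa$, $\limsup_{k\to\infty}\langle-\mathbb E\Delta_{n,j}\rangle\le1/\vartheta$.

*Proof.* Fix $\lambda_-<\vartheta$ and $\delta$ as in Proposition 4.1, and put $r=\lceil k/(\lambda_-\delta)\rceil$. Write $q=q_n(k;\xi(re_1+\cdot))$. Given $e^k$ particles at $re_1$, with probability at least $\frac12$ one of them has a descendant in $\mathbb L_{n+r}$ within time $q$. On the event in (4.1), with $r$ in place of $L$, Lemma 2.4(i) therefore gives
$$m_{n+r}\le(\mu+\delta)r+q+C(1+\eta r).$$
In every environment, forcing one particle to $re_1$ gives $m_{n+r}\le q+C(r+k)$. Since $\eta$ is arbitrary, we obtain, uniformly in $n$,
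$$\mathbb Eq_n(k;\xi)\ge\mathbb Em_{n+r}-\mu r-k/\lambda_--o(k).$$
Apply this with $n+L$ in place of $n$. By telescoping and Lemma 4.3, the Cesàro means of $\mathbb Em_{n+L+r}-\mathbb Em_n$ tend to $\mu(L+r)$. Hence $\langle-\mathbb E\Delta_{n,j}\rangle\le1/\lambda_-+o(1)$. Let $\lambda_-\uparrow\vartheta$. ∎

### 4.3 Upper bound on early quantiles – inserting a slab

In the environment $\xi$, call an arrival at level $j$ *successful* if it has a descendant that arrives at level $n$ by time $m_n+J$ along a path with $\mathrm{lp}_j\le J$. A particle counts as its own descendant. Let $S_{n,j}\subset\mathbb L_j$ be the set of sites of successful arrivals. Then $S_{n,n}=S_n(J)$. By Lemma 2.4(ii) and Proposition 4.2,
$$\lim_{k\to\infty}\langle P[Y_{n,j}\notin S_{n,j}]\rangle=0.\tag{4.4}$$

For $y\in\mathbb L_j$, let $p(y,t)$ be $p_L(t)$ computed in the environment $\zeta(y+\cdot)$. These variables are independent of $\xi$. Two of them are independent if $|y-y'|_\infty>2L$.

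**Lemma 4.5.** For all $t>0$, with $\max\emptyset=0$,
$$P^{\xi^j}[\mathbf H_{n+L}\le m_n+t+2J]\ge e^{-CJ}E^\xi\Big[\max_{y\in S_{n,j}}p(y,t)\Big].\tag{4.5}$$
Moreover,
$$q_{n+L}(k;\xi^j)\le m_n+CL\,E^\xi[\mathrm{cr}_j(\Gamma^n)].\tag{4.6}$$

*Proof.* The arrivals at level $j$ have the same law in $\xi$ and in $\xi^j$. Let $r(s,y)$ be the probability that an arrival at time $s$ and site $y$ is successful in $\xi$. Let $r^+(s,y)$ be the probability that it has a descendant that reaches $\mathbb L_n$ by time $m_n+J$ without returning to $\mathbb L_{j-1}$.

A nonempty loop of size at most $J$ ends with a jump during $[s,s+J]$ to some $y'\in\mathbb L_j$ with $|y'-y|_1\le J$. The descendants of the arrival make on average at most $Je^{\mathrm{es}J}$ jumps in this period, and $r^+$ is nonincreasing in $s$. A union bound gives
$$r(s,y)\le e^{CJ}\max_{y'\in\mathbb L_j,\ |y'-y|_1\le J}r^+(s,y').$$

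In $\xi^j$, let a descendant cross the slab to $y+Le_1$ within time $t$. Force it to $y'+Le_1$, where $y'$ is the maximizer, and let it continue in $\{x_1\ge j+L\}$. This shows that the arrival has a descendant in $\mathbb L_{n+L}$ by time $m_n+t+2J$ with probability at least $e^{-CJ}p(y,t)r(s,y)$.

Different arrivals $(s_i,y_i)$ evolve independently. So the probability that all of them fail in $\xi^j$ is at most
$$E^\xi\prod_i\big(1-e^{-CJ}p(y_i,t)r(s_i,y_i)\big)=E^\xi\prod_{i\text{ successful}}\big(1-e^{-CJ}p(y_i,t)\big).$$
Keeping only the smallest factor proves (4.5).

For (4.6), we embed a thinned copy of the process in $\xi$ into the process in $\xi^j$. Whenever a particle jumps between $\mathbb L_{j-1}$ and $\mathbb L_j$, its copy enters the slab and tries to make $L$ further jumps straight through it within time $L$. If it fails, we discard it. The attempts are independent and succeed with probability at least $c_1^L$.

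Put $h=E^\xi[\mathrm{cr}_j(\Gamma^n)]\ge1$. With probability at least $\frac12$, we have $\mathrm{cr}_j(\Gamma^n)\le4h$ and $\mathbf H_n\le m_n+C$. Hence
$$P^{\xi^j}[\mathbf H_{n+L}\le m_n+C+4hL]\ge\tfrac12c_1^{4hL},$$
and Lemma 2.4 gives (4.6). ∎

**Lemma 4.6.** Let $\lambda>\vartheta$. For all sufficiently small $\kappa$,
$$\lim_{k\to\infty}\langle\mathbb E(\Delta_{n,j}+1/\lambda)_+\rangle=0 .$$

*Proof.* Fix $\lambda_+\in(\vartheta,\lambda)$ and put $\delta=\kappa/\lambda$ and $t=(\mu-\delta)L\le\mu L-k/\lambda$. Let $\mathcal G_{n,j}$ be the event that
$$E^\xi\Big[\max_{y\in S_{n,j}}p(y,t)\Big]\ge\tfrac12e^{-\lambda_+\delta L}.$$
Since $Y_{n,j}$ is independent of $\zeta$, the variable $p(Y_{n,j},t)$ has the law of $p_L(t)$. So (4.2), (4.4) and Markov's inequality give $\langle\mathbb P[\mathcal G_{n,j}^c]\rangle\to0$.

We have $\lambda_+\delta L=(\lambda_+/\lambda)k+O(1)$ and $J=o(k)$. On $\mathcal G_{n,j}$ the right-hand side of (4.5) therefore exceeds $e^{-k}$ for large $k$, which gives $\Delta_{n,j}+1/\lambda\le2J/k$.

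On the complement we use (4.6). For every fixed $J_0$, its contribution is at most
$$\frac C\kappa\Big((1+J_0)\langle\mathbb P[\mathcal G^c_{n,j}]\rangle+\big\langle E[\mathrm{cr}_j(\Gamma^n);\mathrm{lp}_j(\Gamma^n)>J_0]\big\rangle\Big).$$
Let $k\to\infty$ and then $J_0\to\infty$, using Proposition 4.2. ∎

### 4.4 Combining the bounds to prove Theorems 1.1(b) and 1.2

**Lemma 4.7.** Let $\theta\in(0,\vartheta)$ and $\varepsilon>0$. For all sufficiently small $\kappa$,
$$\limsup_{k\to\infty}\langle\mathbb P[\Delta_{n,j}\le-1/\theta]\rangle\le\varepsilon .$$

*Proof.* For $\lambda>\vartheta$ we have
$$\Big(\frac1\theta-\frac1\vartheta\Big)\mathbf 1_{\{\Delta_{n,j}\le-1/\theta\}}\le\Big(\Delta_{n,j}+\frac1\lambda\Big)_+-\Delta_{n,j}-\frac1\lambda .$$
By Lemmata 4.4 and 4.6, for small $\kappa$ the averaged expectation of the right-hand side is at most $1/\vartheta-1/\lambda+o(1)$. Choose $\lambda$ close to $\vartheta$. ∎

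**Proposition 4.8.** Assume $v_0<\bar v_0$ and take $k=\log B$. There are $\chi>0$ and sets $F^B_{n,j}\subset\mathbb L_j$ of at most $B$ sites, depending only on $\xi$, such that
$$\lim_{B\to\infty}\Big\langle\mathbb P\big[P^\xi[S_{n,j}\not\subset F^B_{n,j}]>B^{-\chi}\big]\Big\rangle=0 .$$

*Proof.* Given $\xi$, we select at most one site of $S_{n,j}$. Go through $\mathbb L_j$ in a fixed order. If $y\in S_{n,j}$ and nothing has been selected yet, select $y$ according to an independent coin. Its success probability is the largest one for which $\nu(y):=P^\xi[y\text{ is selected}]$ does not exceed $1/B$.

Let $F^B_{n,j}=\{y:\nu(y)=1/B\}$. This set has at most $B$ elements. Outside it the coins always succeed, so
$$|\nu|:=\sum_y\nu(y)\ge P^\xi[S_{n,j}\not\subset F^B_{n,j}].$$
None of these objects depends on $\kappa$.

Fix $\vartheta'<\vartheta''<\theta<\vartheta$, with $\vartheta'$ from (4.3), and define $\chi$ by $\vartheta'/\vartheta''=1-2\chi$. For small $\kappa$ put $t=(\mu-\kappa/\vartheta'')L$. By (4.3), for large $k$,
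$$\bar p:=\mathbb Ep_L(t)\ge ce^{-(1-2\chi)k}.$$

Fix $\xi$ with $|\nu|>e^{-\chi k}$. As a function of $\zeta$, the sum $\sum_y\nu(y)p(y,t)$ has mean $|\nu|\bar p$. Since $0\le p\le1$ and $\nu\le e^{-k}$, its variance is at most $(4L+1)^{d-1}e^{-k}|\nu|\bar p$. By Chebyshev's inequality, with probability at least $1-CL^{d-1}e^{-\chi k}$,
$$E^\xi\Big[\max_{y\in S_{n,j}}p(y,t)\Big]\ge\sum_y\nu(y)p(y,t)\ge\tfrac12|\nu|\bar p\ge ce^{-(1-\chi)k}.$$
For large $k$, (4.5) then gives $\Delta_{n,j}\le-1/\vartheta''+2J/k\le-1/\theta$. Hence, for large $k$ and all $n,j$,
$$\mathbb P[|\nu|>e^{-\chi k}]\le2\,\mathbb P[\Delta_{n,j}\le-1/\theta].$$
The left-hand side does not depend on $\kappa$, so Lemma 4.7 finishes the proof. ∎

*Proof of Theorems 1.1(b) and 1.2.* For Theorem 1.2 take $F^B_n=F^B_{n,n}$, and note that $S_n(K)\subset S_{n,n}$ once $J\ge K$. For Theorem 1.1(b) combine Proposition 4.8 with (4.4), and take $B$ large. ∎

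### 4.5 Proof of Corollary 1.3

Fix $\varepsilon>0$. The maximum of a homogeneous branching random walk with rate $\mathrm{ei}$ tends to infinity a.s., so its infimum over time is finite. Using also Lemma 2.4(ii), choose $K_1\in\mathbb N$ such that for all $n$ and all environments
$$P^\xi[|\mathbf H_n-m_n|>K_1]\le\varepsilon,\qquad P^\xi[\inf_sM_s<-K_1]\le\varepsilon .$$

For large $t$ put $n'=\max\{n:m_n\le t-K_1\}$ and $n(t)=n'-K_1-K$. Restarting from the first arrival at level $n'$ shows that $M_t-K\ge n(t)$ with quenched probability at least $1-2\varepsilon$. By Lemma 2.4(iii), $t\le m_{n(t)}+K_2$ for a constant $K_2=K_2(K,K_1)$. So, with quenched probability at least $1-3\varepsilon$, every particle in $\mathrm{Front}_t(K)$ descends from an arrival at level $n(t)$ during $[m_{n(t)}-K_1,m_{n(t)}+K_2]$.

We next bound the number $\mathcal N_n$ of arrivals at level $n$ up to time $m_n+K_2$. By Lemma 4.7 with $\theta=\vartheta/2$, we can fix a small $\kappa$ and then a large $k$ such that
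$$\langle\mathbb P[\Delta_{n,j}\le-2/\vartheta]\rangle\le\varepsilon,\qquad \mu L-2k/\vartheta\ge K_2+1,\qquad e^{-k}\le\varepsilon/2 .$$
Choose $R$ so large that, out of $R$ independent walks, one advances $L$ levels in unit time with probability at least $\frac12$. If $P^\xi[\mathcal N_n>R]\ge\varepsilon$, then $q_{n+L}(k;\xi^n)\le m_n+K_2+1$, and so $\Delta_{n,n}\le-2/\vartheta$.

Together with Theorem 1.2, this shows that for some $B'$ the variables
$$b_n=P^\xi[\mathcal N_n>R]+P^\xi[S_n(K_2)\not\subset F_n^{B'}]$$
satisfy $\limsup_NN^{-1}\sum_{n\le N}\mathbb Eb_n\le4\varepsilon$.

Choose $\rho$ such that, with probability at least $1-\varepsilon$, no descendant of $R$ particles branching at rate $\mathrm{es}$ travels further than $\rho$ in time $K_1+K_2$. Let $F_t$ be the $\rho$-neighbourhood of $F^{B'}_{n(t)}$. Then
$$P^\xi[\mathrm{Front}_t(K)\not\subset F_t]\le4\varepsilon+b_{n(t)}.$$
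By Lemma 2.4(iii), $n(t)\le Ct$, and $n(\cdot)$ takes each value for a time at most $C$. The time average of the annealed probability is therefore asymptotically at most $C\varepsilon$. ∎

### 4.6 Proof of Theorem 1.1(a) – the influence of one site

We first show that a site used by $\Gamma^n$ influences the law of $\mathbf H_n$.

**Lemma 4.9.** For $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that for all large $n$, all environments, all $x$ with $x_1<n$ and all intervals $I\subset[0,2\mu n]$ of length at most 1,
$$E^\xi\Big[\int_0^{(\mathbf H_n-\varepsilon^2n)_+}\mathbf 1_{\{\Gamma^n_s=x\}}\,ds;\ \mathbf H_n\in I\Big]\le C_\varepsilon\int_I\frac{\partial u(t,0)}{\partial\xi(x)}\,dt+e^{-n}.$$

*Proof.* We claim that for $\varepsilon^2n\le t\le2\mu n$
$$\partial_tu(t,x)\le C_\varepsilon\,u(t,x)(1-u(t,x))+e^{-(2\mu\,\mathrm{es}+2)n}.\tag{4.7}$$
If $u(t,x)\ge\frac12$, this follows from (2.2), since $\mathcal Lu\le1-u$. Otherwise we use the Feynman–Kac formula
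$$u(t,x)=\mathsf E_x[\mathcal E;H_n\le t],\qquad\mathcal E=\exp\int_0^{H_n}\xi(X_r)(1-u(t-r,X_r))\,dr .$$
Apply it at time $(1+h)t$ and speed up the walk by the factor $1+h$. On $[0,t]$ the faster walk has density at most $(1+h)^{\mathsf n}$ with respect to $X$, where $\mathsf n$ is the number of jumps. Since $u$ is nondecreasing in time,
$$u((1+h)t,x)\le e^{h\,\mathrm{es}\,t}\,\mathsf E_x[(1+h)^{\mathsf n}\mathcal E;H_n\le t].$$
Differentiating at $h=0$ gives, for any $C'$,
$$t\,\partial_tu\le(\mathrm{es}\,t+C'n)u+e^{\mathrm{es}\,t}\,\mathsf E_x[\mathsf n;\mathsf n>C'n].$$
As $\mathsf n$ is Poisson with mean $t\le2\mu n$, a large $C'$ gives (4.7).

Now put
$$k_t(s)=\mathsf E_0\Big[e^{\int_0^s\xi(X_r)(1-2u(t-r,X_r))\,dr};\ X_s=x,\ s<H_n\Big]\le e^{\mathrm{es}\,s}.$$
Differentiating (2.2) in $\xi(x)$ and applying the Feynman–Kac formula gives
$$\frac{\partial u(t,0)}{\partial\xi(x)}=\int_0^tk_t(s)\,u(t-s,x)(1-u(t-s,x))\,ds .$$
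On the other hand, apply Lemma 2.1 from $0$, the Markov property at time $s$, and Lemma 2.1 from $x$. The left-hand side of the lemma becomes
$$\int_I\int_0^{(t-\varepsilon^2n)_+}k_t(s)\,\partial_tu(t-s,x)\,ds\,dt .$$
Inequality (4.7) compares the two expressions. ∎

*Proof of Theorem 1.1(a).* Let $T$ denote the duration of a path $\gamma$ from $0$ stopped at $\mathbb L_n$, and let $\ell_x$ be the time it spends at $x$. Consider the size-biased law
$$\mathbf Q(d\xi,d\gamma)=\frac{e^{\int_0^T(\xi(\gamma_s)-\vartheta)\,ds}}{\mathbb EZ_n(\vartheta)}\,\mathbb P(d\xi)\,\mathsf P_0(d\gamma).$$
By Lemmata 2.1 and 2.3, the law of $(\xi,\Gamma^n)$ has density at most $e^{\vartheta(T-\mu n)+o(n)}$ with respect to $\mathbf Q$. By Lemma 4.3,
$$\text{events of }\mathbf Q\text{-probability at most }e^{-cn}\text{ have }P\text{-probability }o(1).\tag{4.8}$$

*Step 1: good levels.* Fix $\varepsilon\in(0,1)$. Suppose that $\gamma$ first enters $\mathbb L_j$, $1\le j<n$, at time $s$ and site $x$. We call $j$ *good*, and write $\gamma\in G_x$, if

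* $T\le2\mu n$ and $\gamma$ stays at $0$ during $[0,\varepsilon]$;
* $\gamma$ stays at $x$ during $[s,s+\varepsilon]$, and $s+\varepsilon\le T-\varepsilon^2n$;
* $\ell_x\le1/\varepsilon$.

For $\Gamma^n$, the first condition fails with probability at most $(1+\mathrm{es})\varepsilon+o(1)$. Under $\mathbf Q$, given $\xi$ and the sequence of visited sites, the holding times are independent exponentials with rates at most $1+\vartheta$. By (4.8), with high probability at most $2(1+\vartheta)\varepsilon n$ levels have a first holding time below $\varepsilon$. At most $\varepsilon n+1$ of the others violate $s+\varepsilon\le T-\varepsilon^2n$. If $T\le2\mu n$, the third condition fails for at most $2\mu\varepsilon n$ levels. Thus
$$\limsup_{n\to\infty}\frac1n\sum_{j<n}P[j\text{ is not good}]\le C\varepsilon.\tag{4.9}$$
In Steps 2 and 3, constants may depend on $\varepsilon$.

*Step 2: the rates along the path.* Let $\pi$ be the law of $\xi(0)$. Let $\pi_\ell(da)\propto e^{\ell a}\pi(da)$, with mean $\bar a(\ell)$, and put
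$$\Xi=\sum_x\mathbf 1_{\{\gamma\in G_x\}}\big(\bar a(\ell_x)-\xi(x)\big).$$
Under $\mathbf Q$, given $\gamma$, the $\xi(x)$ are independent with laws $\pi_{\ell_x}$. The sum has at most $n$ bounded terms. Hoeffding's inequality and (4.8) therefore give $E\Xi=o(n)$.

Fix $x$ and the rates outside $x$. We use the superscript $a$ for the environment with $\xi(x)=a$. By Lemma 2.1, $f^a(\gamma)$ is proportional, as a function of $a$, to $e^{a\ell_x-A^a(\gamma)}$. Pairing $(a,b)$ with $(b,a)$ gives
$$\int f^a\,(\bar a(\ell_x)-a)\,\pi(da)=\iint_{a<b}(b-a)\,f^a\,\big(1-e^{-(A^b-A^a)}\big)\,\pi(da)\,\pi_{\ell_x}(db).$$
The integrand on the right is nonnegative, because $A^a$ is nondecreasing in $a$. Fix $\mathrm{ei}<a_0<b_0<\mathrm{es}$. On $G_x$ we have $\pi_{\ell_x}([b_0,\mathrm{es}])\ge c$. Hence
$$E\Xi\ge c\sum_x\mathbb E\int_{a\le a_0}\Psi_x(a)\,\pi(da),\qquad\Psi_x(a)=\int_{G_x}f^a\big(1-e^{-(A^{b_0}-A^a)}\big)\,d\mathsf P_0.\tag{4.10}$$

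*Step 3: atoms lower the rates.* Let $\rho_x(a)$ be the supremum of $P^a[\Gamma^n\in G_x,\mathbf H_n\in I]$ over intervals $I$ of length $\varepsilon$. We claim that for $a\le a_0$
$$\Psi_x(a)\ge c\rho_x(a)^2-Ce^{-n}P^a[\Gamma^n\in G_x].\tag{4.11}$$
Let $G'=\{\gamma\in G_x:A^{b_0}-A^a\le1\}$. If $P^a[\Gamma^n\in G_x\setminus G']\ge\rho_x(a)/2$, then (4.11) is immediate. Otherwise the measure $\nu(dt)=P^a[\Gamma^n\in G',\mathbf H_n\in dt]$ gives mass at least $\rho_x(a)/2$ to some interval of length $\varepsilon$.

On $G'$ we have $f^{a'}\ge f^a/e$ for all $a'\in[a,b_0]$. So in the environment $a'$ the left-hand side in Lemma 4.9 is at least $\varepsilon\nu(I)/e$. We integrate that lemma over $a'\in[a,b_0]$. Since paths in $G'$ stay at $0$ up to time $\varepsilon$, they satisfy
$$A^{b_0}-A^a\ge2\,\mathrm{ei}\int_{T-\varepsilon}^T(u^{b_0}-u^a)(t,0)\,dt\ge c\,\nu([T-\varepsilon,T])-Ce^{-n}.$$
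Now use $1-e^{-z}\ge z/2$ on $[0,1]$ and
$$\int\nu([t-\varepsilon,t])\,\nu(dt)\ge\tfrac12(\nu\otimes\nu)(|t-t'|\le\varepsilon)\ge\tfrac18\rho_x(a)^2 .$$
This proves (4.11).

For $a\le a'$, monotonicity of $A$ gives $f^{a'}\le e^{\mathrm{es}/\varepsilon}f^a$ on $G_x$, and so $\rho_x(a')\le C\rho_x(a)$. Therefore $\int\rho_x^2\,d\pi\le C\int_{a\le a_0}\rho_x^2\,d\pi$. Together with (4.10) and (4.11), this yields
$$\sum_x\mathbb E\big[\rho_x(\xi(x))^2\big]=o(n).\tag{4.12}$$

*Step 4: conclusion.* Cover $[m_n-K,m_n+K]$ by intervals of length $\varepsilon$. For $j<n$, Lemma 2.4(ii) gives
$$\max_xP^\xi[Y_{n,j}=x]\le\Big(\frac{2K}\varepsilon+1\Big)\Big(\sum_{x\in\mathbb L_j}\rho_x(\xi(x))^2\Big)^{1/2}+P^\xi[j\text{ is not good}]+Ce^{-cK}.$$
Average over $j$ and $\xi$, and use Jensen's inequality, (4.9) and (4.12). Letting $n\to\infty$, then $K\to\infty$, and then $\varepsilon\to0$ finishes the proof. ∎

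### 4.7 Proof of Proposition 1.4

Put $\alpha_0(z)=\operatorname{arcosh}(1+dz)$, so that $\mathsf E_0[e^{-zH_n}]=e^{-n\alpha_0(z)}$. Then
$$\alpha_0(\lambda-\mathrm{es})\le\alpha(\lambda)\le\alpha_0(\lambda-\mathrm{ei}).$$
Thus $\alpha(\lambda)/\lambda\to0$ as $\lambda\to\infty$. If $\mathrm{es}-\mathrm{ei}$ is small, the limit of $\alpha(\lambda)/\lambda$ at $\mathrm{es}$ is below its value at $\mathrm{es}+1$. This gives (1.1). The claim for $d\in\{2,3\}$ follows from Theorem 2.2(ii) and Lemma 2.3.

Let $d\ge4$ and $V=h+b\omega$, where $h,b>0$ and the $\omega(x)$ are i.i.d. uniform on $\{0,1\}$. Put $z_-=e^h-1$ and $z_+=e^{h+b}-1$. For $s>-z_-$ let $g(s)$ be the quenched exponent of the potential $\log(e^V+s)$. It is concave, and $\alpha_0(z_-+s)\le g(s)\le\alpha_0(z_++s)$. Define
$$\vartheta=g(0)/g'(0+),\qquad\xi=1+\vartheta-e^V .$$
Then $\alpha(\lambda)=g(\lambda-\vartheta)\le\lambda g'(0+)$, with equality at $\vartheta>\mathrm{es}$. So (1.1) holds, and the potential at $\vartheta$ is $V$.

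The rates are positive if $\vartheta>z_+$. By concavity,
$$\vartheta\ge\frac{z_-\,\alpha_0(z_-)}{2(\alpha_0(z_+)-\alpha_0(z_-/2))}.$$
This exceeds $z_+$ if $h=1$ and $b$ is small, because $\alpha_0(z/2)>\alpha_0(z)/2$. It also exceeds $z_+$ if $b=1$ and $h$ is large, because the denominator stays bounded.

In the first case $v_0=\bar v_0$ by Theorem 2.2(iii). In the second case the straight path gives
$$\bar\alpha(\vartheta)\le h+\log(2d)-\log\mathbb Ee^{-\omega}.$$
Next, bound $Z_n(\vartheta)^{1/2}$ by the sum of the square roots of the path weights, and keep $\omega$ only at the first visit to each level. With $z=(2de^h)^{-1/2}$ this gives
$$\mathbb EZ_n(\vartheta)^{1/2}\le(\mathbb Ee^{-\omega/2})^n\Big(z+\sum_{i\ge2}(2dz)^i\Big)^n .$$
Hence $\alpha(\vartheta)\ge h+\log(2d)-2\log\mathbb Ee^{-\omega/2}-o(1)$ as $h\to\infty$. Since $(\mathbb Ee^{-\omega/2})^2<\mathbb Ee^{-\omega}$, we get $v_0<\bar v_0$ for large $h$. ∎

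## 5 Crossing and backtracking estimates

### 5.1 First moments in a box

Concatenating paths gives $w_{L+L'}(t+t')\ge w_L(t)\,w'_{L'}(t')$, where $w'$ is computed in $\xi(Le_1+\cdot)$. Also
$$((1-e^{-\tau})/2d)^L\le w_L(\tau L)\le e^{\mathrm{es}\,\tau L}.$$
By Kingman's theorem, for every $\tau>0$ the limit
$$\Phi(\tau)=\lim_{L\to\infty}L^{-1}\log w_L(\tau L)$$
exists a.s. and in $L^1$, and is a finite constant. The function $\Phi$ is nondecreasing and midpoint concave, hence concave.

**Lemma 5.1.** We have $\Phi(\mu)=0$, and $\Phi$ is differentiable at $\mu$ with $\Phi'(\mu)=\vartheta$. If $v_0<\bar v_0$, there are $\ell_0\in\mathbb N$ and $t_0>0$ with
$$\log\mathbb Ew_{\ell_0}(t_0)>\vartheta(t_0-\mu\ell_0).\tag{5.1}$$

*Proof.* Put $\psi(\lambda)=\sup_{\tau>0}(\Phi(\tau)-\lambda\tau)$ for $\lambda\in\mathbb R$. We first show that $\psi=-\alpha$ on $(\mathrm{es},\infty)$. The inequality $\psi\le-\alpha$ follows from $e^{-\lambda t}w_L(t)\le Z_L(\lambda)$.

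For the reverse inequality fix $\lambda>\mathrm{es}$ and $\eta>0$. Let $G$ be the integral of $e^{\int(\xi-\lambda)}$ over the paths from $0$, stopped at $\ell e_1$, that have size at most $\rho$. By Theorem 2.2(i) and monotone convergence, we can choose $\ell$ and then $\rho\in\mathbb N$ such that
$$\mathbb E\log G\ge-(\alpha(\lambda)+\eta)\ell,\qquad\log\mathbb EG\ge-(\bar\alpha(\lambda)+\eta)\ell .$$

Consider the paths that make $\rho$ forced jumps forward, then $I=\lfloor(L-2\rho-1)/\ell\rfloor$ such pieces, and then forced jumps forward to $Le_1$. For large $L$ they stay in $\Lambda_L$ and last at most $2\rho L$. Let $G_1,\dots,G_I$ be the corresponding translates of $G$. By (2.1), with $c$ independent of $L$,
$$c\prod_{i\le I}G_i\le\sum_{1\le i\le1+2\rho/\eta}e^{-\lambda(i-1)\eta L}\,w_L(i\eta L).\tag{5.2}$$
The ergodic theorem gives $\psi(\lambda)\ge-\alpha(\lambda)-(1+\lambda)\eta$. Let $\eta\to0$.

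By concave duality, $\Phi(\mu)=\min_\lambda(\lambda\mu+\psi(\lambda))$, and the minimizers are exactly the supergradients of $\Phi$ at $\mu$. The function being minimized is convex. By (1.1) and Lemma 2.3 it has a strict local minimum, equal to $0$, at $\vartheta$. So $\vartheta$ is its only minimizer, which proves the first claim.

For (5.1), take expectations in (5.2) with $\lambda=\vartheta$. The $G_i$ increase in $\xi$, so $\mathbb E\prod G_i\ge(\mathbb EG)^I$ by Harris' inequality. Hence for some $t>0$
$$\log\mathbb Ew_L(t)-\vartheta t\ge-(\bar\alpha(\vartheta)+(1+\vartheta)\eta)L-o(L).$$
By Lemma 2.3 this exceeds $-\vartheta\mu L$ if $\eta$ is small and $L$ is large. ∎

### 5.2 From first moments to probabilities – proof of Proposition 4.1

A *block* $(\ell,t)$ is a translate of $\Lambda_\ell$ together with a time allowance $t$. Place blocks $(\ell_1,t_1),\dots,(\ell_I,t_I)$ one after the other along the first axis, with $\sum\ell_i=L$ and $\sum t_i\le t$. Let $w^{(i)}$ be $w_{\ell_i}(t_i)$ computed in the $i$-th block. These variables are independent. Put $\sigma_0=0$ and $\sigma_i=\sum_{l\le i}\log w^{(l)}$.

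**Lemma 5.2.** Suppose that the pairs $(\ell_i,t_i)$ come from a fixed finite set. Then, with $c$ depending on this set,
$$P^\xi\big[W_L(t)\ge\tfrac12e^{\sigma_I}\big]\ge\frac cL\exp\Big(\min_{0\le i\le I}\sigma_i\Big).$$

*Proof.* The particles that cross each block within its allowance form a Galton–Watson process in a varying environment. Its offspring means $w^{(i)}$ are bounded below. Its offspring second moments are bounded above, by comparison with a Yule process of rate $\mathrm{es}$. Its last generation $W\le W_L(t)$ has mean $e^{\sigma_I}$, and the usual variance recursion gives
$$E^\xi[W^2]\le e^{2\sigma_I}\Big(1+C\sum_{i<I}e^{-\sigma_i}\Big).$$
Apply the Paley–Zygmund inequality. ∎

Given $\tau,\eta>0$, choose $\ell$ with $|\ell^{-1}\mathbb E\log w_\ell(\tau\ell)-\Phi(\tau)|\le\eta/2$. We *fill a stretch at pace $\tau$* by covering it with blocks $(\ell,\tau\ell)$ and fewer than $\ell$ blocks $(1,\tau)$. Suppose the stretch has length at most $L$. By the law of large numbers, with probability tending to one, all its partial sums are within $\eta L$ of $\Phi(\tau)$ times the distance covered.

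*Proof of (4.1) and (4.2).* By Lemma 5.1, for small $\delta$,
$$\Phi(\mu+\delta)>\lambda_-\delta,\qquad0>\Phi(\mu-\delta)>-\lambda_+\delta .$$
Fill the whole length at pace $\mu\pm\delta$, with $\eta$ small, and apply Lemma 5.2. For (4.2), note that $W_L(t)>0$ implies $W_L(t)\ge1$. ∎

*Proof of (4.3).* Take $(\ell_0,t_0)$ from (5.1) and write $w=w_{\ell_0}(t_0)$. Put
$$\tau_0=\frac{t_0}{\ell_0},\qquad g=\frac{\mathbb E[w\log w]}{\ell_0\,\mathbb Ew},\qquad g_0=\frac{\log\mathbb Ew}{\ell_0}-\vartheta(\tau_0-\mu)>0 .$$
Fix $b>0$ with $b(|g|+\vartheta|\tau_0-\mu|+g_0)<\vartheta/2$. Put $\beta=b\delta$ and define $\tau$ by
$$\beta\tau_0+(1-\beta)\tau=\mu-\delta-\delta^2 .$$
By Lemma 5.1, as $\delta\to0$,
$$(1-\beta)\Phi(\tau)=-\vartheta\delta-\vartheta\beta(\tau_0-\mu)+o(\delta).\tag{5.3}$$
In particular $(1-\beta)\Phi(\tau)\le-\beta|g|$ for small $\delta$.

Start with $I_0=\lfloor\beta L/\ell_0\rfloor$ blocks $(\ell_0,t_0)$, and fill the rest at pace $\tau$. For large $L$ the total allowance is at most $(\mu-\delta)L$. Define $\mathbb Q$ by
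$$d\mathbb Q/d\mathbb P=e^{\sigma_{I_0}}(\mathbb Ew)^{-I_0}.$$
Under $\mathbb Q$ the blocks remain independent. With $\mathbb Q$-probability tending to one, the $\sigma_i$ stay within $2\eta L$ of the piecewise linear function with slope $g$ up to distance $\beta L$ and slope $\Phi(\tau)$ afterwards. This function is smallest at its right endpoint.

On this event, for large $L$, Lemma 5.2 gives
$$p_L((\mu-\delta)L)\ge\exp\big(\sigma_{I_0}+(1-\beta)\Phi(\tau)L-5\eta L\big).$$
Change back to $\mathbb P$, let $\eta\to0$, and use (5.3). We obtain
$$\liminf_{L\to\infty}\frac1L\log\mathbb Ep_L((\mu-\delta)L)\ge\beta\,\frac{\log\mathbb Ew}{\ell_0}+(1-\beta)\Phi(\tau)=-(\vartheta-bg_0)\delta+o(\delta).$$
So (4.3) holds with $\vartheta'=\vartheta-bg_0/2$. ∎

### 5.3 Backtracking – proof of Proposition 4.2

Write $\alpha=\alpha(\vartheta)$. In this section the *weight* of a set of paths is the integral of $e^{\int(\xi-\vartheta)}$ over it. By (1.1) there is $c_0>0$ with
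$$e^{3c_0}\le1+\vartheta-\mathrm{es}-3c_0 .$$
A single step then has weight at most 1, even after multiplication by $e^{3c_0\cdot\text{size}}$. By optional stopping,
$$\text{paths stopped at a given level have weight at most 1, even with the factor }e^{3c_0\cdot\text{size}}.\tag{5.4}$$

Fix an integer $C_0\ge\alpha/c_0$. For $D\in\mathbb N$ put $I=\lfloor n/D\rfloor$. Cut a path from $0$ to $\mathbb L_n$ at its first visits to $\mathbb L_D,\dots,\mathbb L_{ID}$. This gives pieces $0,\dots,I$. A piece is *big* if its size is at least $C_0D$ or if it is the last one. Let $\mathrm{Big}$ be the total size of the big pieces.

*Step 1: long loops lie near big pieces.* Suppose that the $j$-loop has size greater than $J=(C_0+1)C_0D$. It starts in piece $i=\lfloor j/D\rfloor$ and ends in some piece $i'\ge i$. That piece runs from $\mathbb L_{i'D}$ and visits $\mathbb L_{j-1}$, so its size exceeds $(i'-i-1)D$.

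If piece $i'$ is not big, then $i'-i\le C_0$, and by the choice of $J$ one of the pieces $i,\dots,i'$ is big. In either case there is a big piece, of size $s$ say, such that all pieces met by the loop have index within $s/D+C_0$ of it.

There are at most $1+\mathrm{Big}/(C_0D)$ big pieces. So the union of all loops of size greater than $J$ has size at most
$$\mathrm{Big}+\sum_{\text{big pieces}}2(s/D+C_0)\,C_0D\le(4C_0+1)\,\mathrm{Big}+2C_0^2D .$$
A nonempty $j$-loop contains at least half of the jumps counted by $\mathrm{cr}_j$, and different $j$ count different jumps. Hence
$$\sum_j\mathrm{cr}_j\,\mathbf 1_{\{\mathrm{lp}_j>J\}}\le C\,\mathrm{Big}+CD.\tag{5.5}$$

*Step 2: an exponential moment.* We show that for every $\eta>0$ there is $D$ such that, with probability tending to one,
$$\mathsf E_0\Big[e^{\int_0^{H_n}(\xi(X_s)-\vartheta)\,ds}\,e^{c_0\mathrm{Big}}\Big]\le e^{-\alpha ID+\eta n}.\tag{5.6}$$

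Tile each level by cubes of side $D$, indexed by $z\in\mathbb Z^{d-1}$. Let $V_i(z)$ be $e^{\alpha D}$ times the largest weight of the paths of size below $C_0D$ from a site in cube $z$ of $\mathbb L_{iD}$ to $\mathbb L_{(i+1)D}$. These variables are identically distributed. The variable $V_i(z)$ depends only on the levels in $[(i-C_0)D,(i+1)D)$.

The weight in question is at most a translate of $Z_D(\vartheta)$. The logarithm of that translate changes by at most $C$ when the starting site moves to a neighbour in the same level. Apply Theorem 2.2(i) at the finitely many points of an $\varepsilon D$-net of the cube, and let $\varepsilon\to0$. This shows that
$$D^{-1}\log(1+V_0(0))\to0\quad\text{in probability as }D\to\infty.\tag{5.7}$$
The left-hand side is also bounded by $\alpha+1$.

By (5.4) and the choice of $C_0$, the pieces of size at least $\max(C_0D,r)$ have weight at most $e^{-\alpha D-c_0r}$, including the factor $e^{c_0\cdot\text{size}}$. The last piece contributes a factor of at most 1. So $e^{\alpha ID}$ times the left-hand side of (5.6) is at most
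$$\Sigma=\sum_{z_1,\dots,z_I}\prod_{i=0}^{I-1}(1+V_i(z_i))\,e^{-c_0D(|z_{i+1}-z_i|_\infty-C_0-1)_+},\qquad z_0=0 .$$

Let $C_1=\sum_ze^{-c_0(|z|_\infty-C_0-1)_+}$. Fix $R\ge\max(1,\eta^{-1}\log(4C_1))$ and put $p=R/D\le1$. For fixed $z_1,\dots,z_I$, split the indices $i$ into residue classes modulo $C_0+1$. Within each class the $V_i(z_i)$ are independent. Hölder's inequality, (5.7) and bounded convergence give, for large $D$,
$$\mathbb E\prod_i(1+V_i(z_i))^p\le\Big(\mathbb E(1+V_0(0))^{p(C_0+1)}\Big)^{I/(C_0+1)}\le2^I .$$
Since $(\sum a_l)^p\le\sum a_l^p$, it follows that $\mathbb E\Sigma^p\le(2C_1)^I$. With probability at least $1-2^{-I}$ we thus have $\Sigma\le(4C_1)^{I/p}\le e^{\eta n}$. This is (5.6).

*Step 3: conclusion.* Given $\varepsilon>0$, take $\eta<c_0\varepsilon/(1+\vartheta)$ and $D$ as in Step 2. On the event (5.6), formula (2.1) and $\alpha=\vartheta\mu$ give
$$P^\xi\big[\mathrm{Big}(\Gamma^n)\ge\varepsilon n,\ \mathbf H_n\le(\mu+\eta)n\big]\le e^{\alpha D+(1+\vartheta)\eta n-c_0\varepsilon n}\to0 .$$
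By Lemma 4.3, whose proof used only Proposition 4.1, $P[\mathrm{Big}(\Gamma^n)\ge\varepsilon n]\to0$.

By (2.1) and (5.4), the size of $\Gamma^n$ exceeds $s$ with probability at most $P[\mathbf H_n>c_0s/\vartheta]+e^{-2c_0s}$. By Lemma 2.4, $\mathrm{Big}(\Gamma^n)/n$ is therefore uniformly integrable, and $\limsup_nE[\mathrm{Big}(\Gamma^n)]/n\le\varepsilon$.

Now (5.5) bounds the upper limit in Proposition 4.2 by $C\varepsilon$ for all $J\ge(C_0+1)C_0D$. Since $\varepsilon$ is arbitrary, the proof is complete. ∎

## Bibliography

[1] M. Aizenman, R. Sims, S. Starr. Extended variational principle for the Sherrington–Kirkpatrick spin-glass model. *Phys. Rev. B* 68 (2003).

[2] E. Bates. Full-path localization of directed polymers. *Electron. J. Probab.* 26 (2021).

[3] E. Bates, S. Chatterjee. The endpoint distribution of directed polymers. *Ann. Probab.* 48 (2020).

[4] E. Bates, S. Chatterjee. Localization in Gaussian disordered systems at low temperature. *Ann. Probab.* 48 (2020).

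[5] P. Bénilan, M. G. Crandall. Regularizing effects of homogeneous evolution equations. In *Contributions to Analysis and Geometry*, Johns Hopkins University Press, 1981.

[6] M. Birkner. A condition for weak disorder for directed polymers in random environment. *Electron. Commun. Probab.* 9 (2004).

[7] P. Carmona, Y. Hu. On the partition function of a directed polymer in a Gaussian random environment. *Probab. Theory Related Fields* 124 (2002).

[8] J. Černý, F. Dalessi. Tightness of the maximum of branching random walk in random environment and zero-crossings of solutions to discrete parabolic differential equations. arXiv:2601.09214.

[9] J. Černý, A. Drewitz. Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model. *Ann. Probab.* 48 (2020).

[10] J. Černý, A. Drewitz, P. Oswald. On the tightness of the maximum of branching Brownian motion in random environment. arXiv:2212.12390.

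[11] S. Chatterjee. Proof of the path localization conjecture for directed polymers. *Comm. Math. Phys.* 370 (2019).

[12] F. Comets, S. Popov. On multidimensional branching random walks in random environment. *Ann. Probab.* 35 (2007).

[13] F. Comets, T. Shiga, N. Yoshida. Directed polymers in a random environment: path localization and strong disorder. *Bernoulli* 9 (2003).

[14] F. Comets, V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. *ALEA* 2 (2006).

[15] F. M. Dekking, B. Host. Limit distributions for minimal displacement of branching random walks. *Probab. Theory Related Fields* 90 (1991).

[16] M. Flury. Large deviations and phase transition for random walks in random nonnegative potentials. *Stochastic Process. Appl.* 117 (2007).

[17] M. Flury. Coincidence of Lyapunov exponents for random walks in weak random potentials. *Ann. Probab.* 36 (2008).

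[18] Y. Hu, N. Yoshida. Localization for branching random walks in random environment. *Stochastic Process. Appl.* 119 (2009).

[19] D. Ioffe, Y. Velenik. Crossing random walks and stretched polymers at weak disorder. *Ann. Probab.* 40 (2012).

[20] X. Kriechbaum. Subsequential tightness for branching random walk in random environment. *Electron. Commun. Probab.* 26 (2021).

[21] X. Kriechbaum. Tightness for branching random walk in a space-inhomogeneous random environment. arXiv:2408.01555.

[22] M. Ortgiese, M. I. Roberts. One-point localization for branching random walk in Pareto environment. *Electron. J. Probab.* 22 (2017).

[23] V. Vargas. Strong localization and macroscopic atoms for directed polymers. *Probab. Theory Related Fields* 138 (2007).

[24] M. P. W. Zerner. Directional decay of the Green's function for a random nonnegative potential on $\mathbb Z^d$. *Ann. Appl. Probab.* 8 (1998).

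[25] N. Zygouras. Strong disorder in semidirected random polymers. *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013); numbering as in arXiv:1009.2693.

[26] Full-path overlap for directed polymers in strong disorder. Preprint, arXiv:2612.47175.

## Symbol index

| Symbol | Description | Reference |
|---|---|---|
| $\mathbf H_n$, $m_n$ | time of the first arrival at level $n$, and its quenched mean | Section 1.1 |
| $\Gamma^n$, $Y_{n,j}$ | path of the first arrival, and its entrance point to level $j$ | Section 1.1 |
| $\alpha$, $\bar\alpha$ | quenched and annealed Lyapunov exponents | Section 1.1 |
| $v_0=1/\mu$, $\bar v_0$, $\vartheta$ | speed, annealed speed, optimal tilt | Section 1.1 |
| $\langle\cdot\rangle$ | upper Cesàro mean over $n$ and $j$ | Section 1.4 |
| $u$, $f^\xi$, $A^\xi$ | F-KPP solution, density of $\Gamma^n$, and its nonlinear part | Section 2 |
| $W_L$, $w_L$, $p_L$ | number of box crossings, its mean, and the crossing probability | Section 4.1 |
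| $\mathrm{lp}_j$, $\mathrm{cr}_j$ | loop size and number of crossings at level $j$ | Section 4.1 |
| $q_n$, $\xi^j$, $\Delta_{n,j}$ | early quantile, environment with an inserted slab, normalized delay | Section 4.2 |
| $S_{n,j}$ | sites of successful arrivals | Section 4.3 |
| $\Phi$ | growth rate of $w_L$ | Section 5.1 |
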